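# The Space Complexity of Frequent Elements with Witnesses

Claude

*Autonomous unpublished manuscript*

## Abstract

A stream describes a bipartite graph in which one of $n$ items has degree at least $d$. The task is to output an item together with $d/\alpha$ of its neighbours. Konrad (PODS 2021) determined the one-pass space complexity up to polylogarithmic factors for integral $\alpha\le\log n$ in insertion-only streams, and for $\alpha\le\sqrt n$ in insertion-deletion streams.

We determine it up to polylogarithmic factors for every $\alpha$ in both models, closing polynomial gaps. We also sharpen the bounds in the ranges already studied. With deletions, we find the optimal space including its leading constant over almost the whole range of $\alpha$. Without deletions, we find it up to a constant factor for every fixed approximation factor when $d\ge n$.

## 1. Introduction

The input is a simple bipartite graph with *items* $[n]$, *witnesses* $[m]$ and edge set $E$. Some item is promised to have degree at least $d$. After one pass, the algorithm must output an item and $k$ of its neighbours. An approximation factor $\beta$ corresponds to $k=\lceil d/\beta\rceil$.

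Logarithms are base 2. Throughout,
$$2\le k\le d\le m/4,\qquad \alpha=d/k,\qquad K=k-1,\qquad L=\lceil\log (nm)\rceil .$$
The case $k=1$ only asks for one edge. Tildes hide powers of $L$.

Let $S^{+}_\delta$ and $S^{\pm}_\delta$ be the least number of bits that suffices, with error probability $\delta$, in insertion-only and insertion-deletion streams respectively. We omit $\delta$ when it equals $1/3$.

### Previous results

The problem was introduced by Konrad [Kon21], and I know of no later improvement. For $m=\mathrm{poly}(n)$, his bounds are as follows.

* **With deletions.** Space $\tilde O(nd/\alpha^2)$ suffices for $\alpha\le\sqrt n$, and $\tilde O(\sqrt n\,d/\alpha)$ suffices for larger $\alpha$. Space $\Omega(nd/(\alpha^2\log n))$ is necessary when the error probability is at most $1/(2d)$.
* **Without deletions.** Space $O(n\log n+dn^{1/\alpha}\log^2n)$ suffices for integral $\alpha$. For integral $t\ge2$, a $(t/1.01)$-approximation needs space $\Omega\big((n+dn^{1/(t-1)})/t^2\big)$.

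### New results

Define
$$T=\frac{nd}{\alpha^2}=\frac{nk^2}{d},\qquad \Lambda=\log\frac{m}{\max\{\alpha,\ d/\alpha\}}\ \ge 2 .$$

**Theorem 1 (insertion-deletion streams).**

(a) For all parameters, $S^\pm=\tilde\Theta(nd/\alpha^2+d/\alpha)$.

(b) If $\alpha\le\min\{n,d\}/L^4$, then $S^\pm=\Theta(T\Lambda)$.

(c) If moreover $\Lambda\to\infty$, then for every fixed $\delta\in(0,1)$,
$$S^\pm_\delta=(1-\delta+o(1))\,\frac{nd}{\alpha^2}\,\log\frac{m}{\max\{\alpha,\ d/\alpha\}} .$$

For insertion-only streams, define
$$p=\lceil d/K\rceil\ge2,\qquad h=pK-d+1\in[1,K],\qquad W=k\,n^{1/p}+h\,n^{1/(p-1)} .$$
Note that $\alpha\le p\le3\alpha$.

**Theorem 2 (insertion-only streams).**

(a) For all parameters, $S^+=\tilde\Theta(n/\alpha^2+W)$. In particular, $S^+=\tilde\Theta(n/\alpha^2+d/\alpha)$ for $\alpha\ge\log n$.

(b) Fix a real $\beta\ge1$, let $k=\lceil d/\beta\rceil$, and let $d$ be large enough in terms of $\beta$. Then, up to an additive $O_\beta(n\log d)$,
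$$S^+=\Theta_\beta\big(d\,n^{1/\lfloor\beta\rfloor}\log(m/d)\big).$$
The additive term is absorbed when $d\ge n$.

Since $h=(p-\alpha)k-(p-1)$, part (a) describes how the complexity falls as $\alpha$ approaches an integer from below. The table shows some of the polynomial gaps that are closed, for $d=n$ and ignoring logarithms.

| Model | $\alpha$ | Previous lower bound | Previous upper bound | Tight bound |
|---|---|---|---|---|
| insertion-only | $2-n^{-1/4}$ | $n^{3/2}$ | $n^2$ | $n^{7/4}$ |
| insertion-only | $n^{2/3}$ | $n^{1/3}$ | $n$ | $n^{1/3}$ |
| with deletions | $n^{2/3}$ | $n^{2/3}$ | $n^{5/6}$ | $n^{2/3}$ |

*Star Detection* [Kon21] asks for a vertex and at least $\Delta/\beta$ of its neighbours in an $N$-vertex graph of unknown maximum degree $\Delta$.

**Corollary 3.** With deletions, and for $2\le\beta\le N/\log^{13}N$, Star Detection has space complexity
$$\Theta\Big(\frac{N^2}{\beta^2}\log\min\{\beta,N/\beta\}\Big).$$
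Without deletions, and for $\log N\le\beta\le N$, it has space complexity $\tilde\Theta(N/\beta)$.

So with deletions a logarithmic factor is inherent. In contrast, the optimal bounds for approximate matching and vertex cover have no such factor [DK20, AS22, NS22].

## 2. Preliminaries

**Model.** Space is the number of bits kept between updates, and the output is computed from the final state. The stream is fixed in advance, and the graph is simple at all times. Running time is unrestricted; in particular, Lemma 5 decodes by exhaustive search.

We give algorithms a free read-only random string. This only strengthens the lower bounds. For the upper bounds, each of our algorithms is insertion-only or depends only on the final graph, so it has at most $2^{\mathrm{poly}(nm)}$ different inputs. Newman's argument [New91] therefore replaces the string, non-uniformly, by $O(L+\log(1/\varepsilon))$ stored random bits at the price of error $\varepsilon$. This changes none of the theorems.

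We write $x_v$ for the final degree of item $v$, and put $V_j=\{v:x_v\ge j\}$ and $n_j=|V_j|$.

**Information.** We use two standard facts. First, if $Z_1,\dots,Z_r$ are independent given $Y$, and $M$ has $S$ bits, then
$$\sum_i I(M;Z_i\mid Y)\le S. \tag{1}$$
Second, let $Z'$ be drawn from the law of $Z$ given $Y$, conditionally independently of $M$. The Donsker–Varadhan inequality gives, for every real function $f$,
$$I(M;Z\mid Y)\ \ge\ \mathbb E f(M,Y,Z)-\log\mathbb E\,2^{f(M,Y,Z')}. \tag{2}$$

Let $q=\lfloor m/d\rfloor\ge4$.

**Lemma 4.** Let $Y$ be a uniform string over $[q]$, independent of $J$. Suppose that from $(M,J)$ one can name $c\ge1$ distinct positions of $Y$ and their values, all correctly with probability at least $2/3$. Then $I(M;Y\mid J)\ge(c\log q)/6$.

*Proof.* Apply (2) with $f=c\log q$ if all guesses are right, and $f=0$ otherwise. Against an independent copy of $Y$, we have $\mathbb E2^f\le2$. So the information is at least $\frac23c\log q-1$, and $c\log q\ge2$. ∎

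Identify $[d]\times[q]$ with a subset of $[m]$, and give one item the neighbours $(e,Y_e)$ for $e\in[d]$. Lemma 4, applied to the final state, shows that
$$S^\pm\ge S^+\ge(k\log q)/6. \tag{3}$$

**Sketches.** We use two linear sketches of a vector $x\in\mathbb Z_{\ge0}^n$.

* *Count-Min* [CM05] uses $O(w\log(n/\gamma))$ counters. With probability at least $1-\gamma$, its estimates satisfy $x_v\le\hat x_v\le x_v+\|x\|_1/w$ for all $v$.
* *CountSketch* [CCF04] uses $O(w\log(1/\gamma))$ counters. For each fixed $v$, it gives $|\hat x_v-x_v|\le\|x\|_2/\sqrt w$ with probability at least $1-\gamma$.

We also use standard fingerprinting.

**Lemma 5.** Let $\mathcal F\subseteq\{0,\dots,n\}^R$. There is a linear sketch of $\log(|\mathcal F|/\gamma)+O(L)$ bits with the following property. For every $z\in\{0,\dots,n\}^R$, except with probability $\gamma$, it returns $z$ if $z\in\mathcal F$ and "fail" otherwise.

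*Proof.* Take a prime $P\in(n,2n]$ and a uniform matrix $A$ over $\mathbb F_P$ with $\lceil\log_P(|\mathcal F|/\gamma)\rceil$ rows. Store $Az$, and search $\mathcal F$ for a vector with the same image. Each $z'\ne z$ has that image with probability at most $\gamma/|\mathcal F|$. ∎

## 3. The lower bound with deletions

As in [DK20, Kon21], we insert a random graph and then delete most of it. The analysis through (2) avoids repeating the algorithm, which allows constant error and gives the sharp constant.

For each item $v$ independently, choose a uniform $d$-set $X_v\subseteq[m]$ and a uniform $K$-subset $Z_v\subseteq X_v$. Let $Y_v=X_v\setminus Z_v$. *Stream $i$* first inserts the edges from every $v$ to $X_v$. It then deletes the edges from $v$ to $Y_v$ for every $v\ne i$. Both parts are in lexicographic order.

**Proposition 6.** Suppose an $S$-bit algorithm succeeds with probability at least $\sigma$ on stream $i$, for uniform $i\in[n]$. Then
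$$S\ge(1-1/k)\,T\,(\sigma\Lambda-2).$$
If $\sigma\ge0.6$, then also $S=\Omega(T\Lambda)$.

*Proof.* Fix the algorithm's random string by averaging. Let $M$ be its state after the insertions. Let $\Gamma_i$ be the $k$-set of witnesses it outputs on stream $i$, or a fixed $k$-set if it outputs none. Then $\Gamma_i$ is a function of $(M,Y_{-i})$.

At the end of stream $i$, only item $i$ has degree at least $k$. Success therefore implies the event $G_i=\{\Gamma_i\subseteq X_i\}$, so $\sum_i\Pr[G_i]\ge\sigma n$. Put
$$m'=m-d+K,\qquad \mu=\frac{kK}{d},\qquad \theta=\min\{1,\mu\},\qquad \lambda=\log\frac{\theta m'}{K}.$$
Since $m'\ge 3m/4$ and $\theta/K=\min\{1/K,1/\alpha\}$, we have $\lambda\ge\Lambda-\log(4/3)>0$.

The set $U=\Gamma_i\setminus Y_i$ is a function of $(M,Y)$. We apply (2) to
$$f=\lambda\,|U|\cdot\mathbf 1[U\subseteq Z_i].$$

Both $\Gamma_i$ and $G_i$ are determined by $(X,Y_{-i})$. Given these variables, $Z_i$ is still a uniform $K$-subset of $X_i$. On $G_i$ we have $U=\Gamma_i\cap Z_i$, whose conditional expected size is $\mu$. Hence $\mathbb Ef\ge\lambda\mu\Pr[G_i]$.

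Given $Y$, the set $Z_i$ is a uniform $K$-subset of the $m'$ witnesses outside $Y_i$. A fresh copy $Z_i'$ thus contains $U$ with probability at most $(K/m')^{|U|}$. Condition on $(M,Y)$ and evaluate $f$ at $Z_i'$. The expectation of $2^f$ is $1$ if $U$ is empty. Otherwise it is at most
$$1+(2^\lambda K/m')^{|U|}=1+\theta^{|U|}\le1+\theta.$$

The sets $Z_i$ are independent given $Y$, so (1) and (2) give
$$S\ge n\big(\sigma\mu\lambda-\log(1+\theta)\big). \tag{4}$$
Now $n\mu=(1-1/k)T$ and $\log(1+\theta)\le\mu\log e$. Since $\log(4e/3)<2$, the first claim follows.

For the second claim, consider two cases.

* If $\mu\ge1$, then $\lambda=\log(m'/K)\ge2$, so $\log(1+\theta)=1\le\mu\lambda/2$.
* If $\mu<1$, then $\lambda=\log(km'/d)\ge\log6$, so $\log(1+\theta)\le\mu\log e\le0.56\,\mu\lambda$.

In both cases (4) gives $S\ge0.04\,n\mu\lambda=\Omega(T\Lambda)$. ∎

## 4. The algorithm with deletions

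Let $0<\varepsilon\le1/2$. Call a nonempty graph *easy* if at least $\varepsilon|E|$ of its edges belong to items of degree at least $k$. We show that easy graphs need very little space, and that all other graphs are sparse. Dichotomies of this kind were used for matching and vertex cover in [AS22, NS22]. Subsampling by degree class follows the level-set method of [IW05].

An output is *false* if it contains a non-edge. Returning "fail" is not a false output.

**Lemma 7.** For any $k\ge1$, there is a linear sketch of $O(\varepsilon^{-2}kL^4)$ bits that solves the problem on easy graphs with probability at least $1-2\varepsilon$. On every graph, its output is false with probability at most $\varepsilon$.

*Proof.* A *trial* has parameters $y=2^jk\le m$, with $j\ge0$, and $\rho\in\{1,\frac12,\dots,2^{-L}\}$. It samples each item with probability $\rho$. It keeps each potential edge of a sampled item independently with probability $\min\{1,8k/y\}$. Using Lemma 5, it recovers the kept edges if there are at most $512kL/\varepsilon$ of them.

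Run $O(\log(1/\varepsilon))$ independent trials for each of the $O(L^2)$ parameter pairs, with fingerprint errors summing to $\varepsilon$. Each trial takes $O(kL^2/\varepsilon)$ bits. Output any item with $k$ recovered edges. A false output requires a fingerprint error.

Suppose the graph is easy. There are at most $2L$ values of $y$, so some class $C=\{v:y\le x_v<2y\}$ satisfies $2y|C|\ge\varepsilon|E|/(2L)$. Take $\rho$ with $1\le\rho|C|<2$.

With probability at least $1/2$, some item of $C$ is sampled. By Chebyshev's inequality, that item keeps at least $k$ edges with probability at least $3/4$. The expected number of kept edges is at most $8k\rho|E|/y\le64kL/\varepsilon$, so the capacity is exceeded with probability at most $1/8$.

Fingerprint errors aside, each trial with these parameters succeeds with probability at least $3/8-1/8=1/4$. All of them fail with probability at most $\varepsilon$. ∎

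**Proposition 8.** For every $\sigma\in(0,1]$, there is a linear sketch of
$$(\sigma+O(\varepsilon))\,T\,\big(\Lambda+O(\log\tfrac1\varepsilon)\big)+O\big(\varepsilon^{-4}(k+n/\alpha)L^4\big)$$
bits that succeeds with probability at least $\sigma-O(\varepsilon)$. On every graph, even one violating the promise, its output is false with probability $O(\varepsilon)$.

*Proof.* Run Lemma 7, and use its answer if it gives one. In parallel, run the procedure below, with independent randomness in each step. Its parameters are
$$k'=k+\varepsilon^{-3},\qquad w=\min\{m,\lceil(1+4\varepsilon)k'm/d\rceil\},\qquad \tau=w/m,$$
$$\nu=\tau\big((\sigma+2\varepsilon)nk+k\big),\qquad s=\lceil(1+\varepsilon)\nu+\varepsilon^{-2}\rceil,\qquad B=\min\{n,\lceil s/\varepsilon\rceil\}.$$

1. **Find a candidate.** If $\alpha\le2$, store all degrees. Otherwise, sketch them by Count-Min with width $\lceil2n/(\varepsilon\alpha)\rceil$ and error probability $\varepsilon$. At the end, let $v^*$ have the largest estimate.
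2. **Sample.** Choose a uniform set $A'$ of $\lceil\sigma n\rceil$ items, and an independent uniform permutation $\pi_v$ of $[m]$ for each item. An edge $(v,b)$ is *kept* if $v\in A'$ and $\pi_v(b)\le w$.
3. **Merge items.** Let $g:[n]\to[B]$ be the identity if $B=n$, and a uniform function otherwise. Let $H$ be the $B\times w$ matrix in which each kept edge $(v,b)$ adds $1$ to entry $(g(v),\pi_v(b))$. Store only the sketch of $H$ from Lemma 5, with error $\varepsilon$, for the family of matrices with entry sum at most $s$.
4. **Decode.** Suppose $H$ is recovered and row $g(v^*)$ has at least $k$ nonzero positions. Output $v^*$ and the preimages under $\pi_{v^*}$ of $k$ such positions. Otherwise, fail.

*False outputs.* If more than $s$ edges are kept, the procedure fails unless the fingerprint errs. If at most $s$ are kept, the probability that an item other than $v^*$ contributes to row $g(v^*)$ is at most $\varepsilon$. Without such a collision or a fingerprint error, every reported edge is real.

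*Success.* By Lemma 7, we may assume that the graph is not easy. Then $|E|\le nk/(1-\varepsilon)\le2nk$, and at most $2\varepsilon nk$ edges belong to items of degree at least $k$.

With probability at least $1-\varepsilon$, step 1 has additive error at most $\varepsilon d$, and it is exact if $\alpha\le2$. In either case,
$$x_{v^*}\ge\max\{k,(1-\varepsilon)d\}.$$
Independently, $v^*\in A'$ with probability at least $\sigma$.

Assume both events. If $\tau=1$, all edges of $v^*$ are kept. Otherwise, the number kept is hypergeometric, with mean at least $(1-\varepsilon)(1+4\varepsilon)k'\ge(1+\varepsilon)k'$ and variance at most its mean. By Chebyshev's inequality, it is below $k$ with probability at most $2\varepsilon$.

Every choice of $A'$ has at most $\lceil\sigma n\rceil k+2\varepsilon nk$ incident edges. Given $A'$, the total number of kept edges is therefore a sum of independent hypergeometric variables, with mean and variance at most $\nu$. It exceeds $s$ with probability at most $\nu/(\varepsilon\nu+\varepsilon^{-2})^2\le\varepsilon$. Accounting also for collisions and fingerprint errors, the success probability is at least $\sigma-O(\varepsilon)$.

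*Space.* The family in step 3 has size at most
$$\binom{Bw+s}{s}\le\big(e(1+Bw/s)\big)^s.$$
We have $\tau\le(1+5\varepsilon)k'/d$ and $k'\le k\varepsilon^{-3}$. We bound $Bw/s$ in two ways.

* From $B\le n$ and $s\ge2\varepsilon\tau nk$, we get $Bw/s\le m/(2\varepsilon k)$.
* From $B\le2s/\varepsilon$, we get $Bw/s\le2\tau m/\varepsilon\le7\varepsilon^{-4}m/\alpha$.

So $Bw/s\le7\varepsilon^{-4}2^\Lambda$, and step 3 takes $s(\Lambda+O(\log\frac1\varepsilon))+O(L)$ bits. The bound on $\tau$ also gives
$$s\le(\sigma+O(\varepsilon))T+O\big(\varepsilon^{-3}(k+n/\alpha)\big).$$
Step 1 and Lemma 7 fit within the stated remainder. ∎

**Proof of Theorem 1.** Since $n/\alpha\le T$, part (a) follows from Propositions 6 and 8 and from (3).

If $\alpha\le\min\{n,d\}/L^4$, then $(k+n/\alpha)L^4\le2T$. Apply Proposition 8 with $\sigma=1-\delta+C\varepsilon$, for a suitable absolute constant $C$ and small $\varepsilon$. This gives
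$$S_\delta^\pm\le(1-\delta+O(\varepsilon))T\Lambda+O_\varepsilon(T).$$
Together with Proposition 6, this proves (b). If $\Lambda\to\infty$, then also $k\ge L^4\to\infty$. The two bounds then prove (c), since $\varepsilon$ is arbitrary. ∎

The upper bound in (a) also holds with error $1/n$, as in [Kon21]. Take $B=n$, make all fingerprint errors polynomially small, and repeat $O(L)$ times.

## 5. Insertion-only algorithms

Both algorithms in this section report only edges they have stored. Their error can therefore be reduced by repetition.

### 5.1 Small $\alpha$

Konrad samples among the items whose degree has reached a threshold, and stores their next edges. We use such samples in two sizes and coordinate them through one random order. Edges collected by different samples can then be combined.

**Proposition 9.** Space $O(n\log d+pn+pW\log(em/h))$ suffices for success probability $4/5$.

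*Proof.* Fix a uniformly random order of the items. Maintain all degrees, capped at $pK+2$.

A *block* $(a,b,R)$ retains the first $R$ items in the order among those of current degree at least $a$. For each retained item, it stores the $a$-th through $b$-th edges as they arrive. The set of eligible items only grows. Hence an item among the first $R$ of the final set $V_a$ is retained from its $a$-th edge onwards.

Put $r=n^{1/p}$ and $r'=n^{1/(p-1)}$. Define $b_i=iK+1$ for $0\le i\le p$, and $a_i=b_i-h$ for $1\le i\le p$. Then
$$b_{i-1}\le a_i<b_i,\qquad a_p=d.$$
We run

* the *long* blocks $(b_i,\ b_{i+1},\ \lceil10r\rceil)$ for $0\le i\le p-1$, and
* the *short* blocks $(a_i,\ b_i-1,\ \lceil10r'\rceil)$ for $1\le i\le p-1$.

We output any item with $k$ distinct stored edges.

A long block stores at most $k$ edges per item, and a short block at most $h$. A set of at most $\ell$ witnesses takes $O(\ell\log(em/\ell))$ bits. Each block records its items in an $n$-bit vector. This gives the space bound.

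We claim that one of the following holds:

1. $n_{b_i}\le r\,n_{b_{i+1}}$ for some $0\le i\le p-2$;
2. $n_{a_i}\le r'n_{a_{i+1}}$ and $n_{b_i}\le r\,n_{a_{i+1}}$ for some $1\le i\le p-1$.

The $p-1$ ratios $n_{a_i}/n_{a_{i+1}}$ have product at most $n$, so one of them is at most $r'$. Take the largest such $i$. All later ratios exceed $r'\ge r$, so $n_{a_{i+1}}\ge r^{p-1-i}$. If condition 1 fails, then
$$n_{b_i}\le n/r^i=r^{p-i}\le r\,n_{a_{i+1}},$$
and condition 2 holds. This proves the claim.

For sets $\emptyset\ne V\subseteq V'$, the expected number of elements of $V'$ that precede all of $V$ is $(|V'|-|V|)/(|V|+1)$. So if $|V'|\le z|V|$, Markov's inequality shows that the first element of $V$ is among the first $\lceil10z\rceil$ of $V'$ with probability at least $9/10$.

Under condition 1, with probability at least $9/10$, long block $i$ stores $k$ edges of the first item of $V_{b_{i+1}}$.

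Under condition 2, with probability at least $4/5$, the first item of $V_{a_{i+1}}$ is retained by both short block $i$ and long block $i$. Together they store its edges numbered $a_i,\dots,a_{i+1}$. There are $K+1=k$ of these. ∎

### 5.2 Large $\alpha$

Here we cannot afford a counter for every item. Instead, we find a threshold and a sampling rate at which CountSketch detects a suitable item while $k$ of its edges are still to come.

**Proposition 10.** If $\alpha\ge2L$, space $\tilde O(n/\alpha^2+k)$ suffices for success probability $4/5$.

*Proof.* Let $Q=16L^2n/\alpha^2+4L$. A *trial* has three parameters:
$$g\in\{2^{j+1}k:0\le j<L\},\qquad i\in\{0,\dots,L-1\},\qquad \rho\in\{2^{-2},\dots,2^{-L-2}\}.$$

It samples each item with probability $\rho$. It sketches the degrees of the sampled items by CountSketch, with width $\lceil128QL^2\rceil$ and error probability $1/(2nm)$. After each edge of a sampled item, it queries that item's degree. The first time an estimate is at least $ig+g/4$, it commits to that item and stores its next $k$ edges.

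A trial takes $O(QL^4+kL)$ bits, and there are $O(L^3)$ parameter choices. We show that some choice succeeds with probability at least $1/64$. Running a constant number of trials for each choice then proves the proposition.

*Choice of $g$.* Let $y_j=2^{j+1}kL$, and let $j\in\{0,\dots,L-1\}$ maximise $y_j^2n_{y_j}$. Call the maximum $\Phi$. Since $y_0\le d$, one of these thresholds lies in $(d/2,d]$, so $\Phi\ge d^2/4$. Grouping the degrees by these thresholds gives
$$\|x\|_2^2\le ny_0^2+4L\Phi\le Q\Phi.$$
Take $g=y_j/L$. Then
$$\|x\|_2^2\le QL^2g^2\,n_{Lg}. \tag{5}$$

*Choice of $i$ and $\rho$.* We have $n_0=n\le2^L$ and $n_{Lg}\ge1$. Hence some $i<L$ satisfies $n_{ig}\le2n_{(i+1)g}$. Write $u=n_{(i+1)g}\ge n_{Lg}$, and take $\rho$ with $1/8<\rho u\le1/4$.

*Success.* Consider the event that exactly one item $v^*$ of $V_{ig}$ is sampled, and that it lies in $V_{(i+1)g}$. Its probability is at least $\rho u(1-2\rho u)\ge1/16$.

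By Markov's inequality and (5), except with probability $1/32$, the sampled degree vector has squared norm at most $32\rho\|x\|_2^2\le8QL^2g^2$. So both events hold with probability at least $1/32$. Fix such a sample.

Degrees only grow, so the norm bound holds throughout the stream. There are at most $nm$ queries, and they do not depend on the sketch's randomness. With probability at least $1/2$, all of them have error at most $g/4$.

In that case, only an item of current degree at least $ig$ can trigger the commitment, and $v^*$ is the only such sampled item. It triggers no later than its $(ig+g/2)$-th edge. At least $g/2\ge k$ of its edges then remain. ∎

## 6. Insertion-only lower bounds

The next construction uses nested random sets, as in Konrad's Bit-Vector Learning problem. We track the exact number $c$ of witnesses that must be remembered from earlier phases.

**Proposition 11.** Let $t\ge1$ and $1\le c\le K$ be integers with $K+t(k-c)\ge d$. Then
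$$S^+\ge\frac{c\,\lfloor n^{1/t}\rfloor\log q}{6t}.$$

*Proof.* Let $D=\lfloor n^{1/t}\rfloor$. Use $[D]^t$ as the items and $[d]\times[q]$ as the witnesses. Partition $[d]$ into possibly empty sets $E_0,\dots,E_t$, with $|E_0|\le K$ and $|E_j|\le k-c$ for $j\ge1$.

Choose $J\in[D]^t$ uniformly. Let $A_j$ be the set of items that agree with $J$ in the first $j$ coordinates. Independently, for $0\le j\le t$, let $X_j$ be a uniform array over $[q]$ indexed by $[D]^{t-j}\times E_j$.

The stream has phases $0,\dots,t$. In phase $j$, each $v\in A_j$ receives, for each $e\in E_j$, the witness
$$\big(e,\ X_j[v_{j+1},\dots,v_t;e]\big).$$
Item $J$ ends with degree $d$, so the promise holds.

For $j<t$, split $X_j$ into subarrays $X_j^1,\dots,X_j^D$ by its first index, and put $Y_j=X_j^{J_{j+1}}$. The string $Y=(Y_0,\dots,Y_{t-1})$ is uniform and independent of $J$.

Fix the random string of an $S$-bit algorithm so that it succeeds with probability at least $2/3$ on this distribution. Let $M_j$ be its state after phase $j$, and let $\mathsf{Out}$ be its output.

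*The output reveals much about $Y$.* Suppose a correct output names $v$, and let $i$ be largest with $v\in A_i$. Then $i\ge1$, because $|E_0|<k$. At most $k-c$ reported witnesses come from phase $i$, so at least $c$ come from phases $j<i$. For these phases $v_{j+1}=J_{j+1}$, so the witnesses specify $c$ distinct entries of $Y$. By Lemma 4,
$$I(\mathsf{Out};Y\mid J)\ge(c\log q)/6. \tag{6}$$

*Small states reveal little about $Y$.* Fix $j<t$. The array $Y_j$ is independent of $(J,X_{-j})$, and these variables determine $Y_{<j}$. Given them, $\mathsf{Out}$ is a function of $M_j$. Therefore
$$I(\mathsf{Out};Y_j\mid J,Y_{<j})\le I(\mathsf{Out};Y_j\mid J,X_{-j})\le I(M_j;Y_j\mid J,X_{-j}).$$
Let $R$ consist of $X_{-j}$ and all coordinates of $J$ except $J_{j+1}$. Then $J_{j+1}$ is independent of $(M_j,X_j,R)$. By (1),
$$I(M_j;Y_j\mid J,X_{-j})=\frac1D\sum_{b=1}^D I(M_j;X_j^b\mid R)\le\frac SD.$$
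Summing over $j$ gives $I(\mathsf{Out};Y\mid J)\le tS/D$. Comparing with (6) finishes the proof. ∎

We use two choices of parameters.

* For $t=p-1$ and $c=\lceil h/(p-1)\rceil$, we have $K+t(k-c)\ge pK-(h-1)=d$.
* For $t=p$ and $c=\lceil K/p\rceil$, we have $K+t(k-c)\ge(p+1)K-(K-1)>d$.

Together they give
$$S^+=\Omega\big(W\log(m/d)/p^2\big). \tag{7}$$

The remaining term comes from Konrad's disjointness reduction. We repeat it with a final check that handles inputs violating the degree promise.

In promise disjointness, $p$ players hold subsets of $[n]$. The sets are either pairwise disjoint, or have one element common to all and are otherwise pairwise disjoint. Deciding which case holds requires $\Omega(n/p)$ bits of randomized blackboard communication [Gro09, Jay09].

Give each player $K$ private witnesses, which is possible since $pK\le2d\le m$. In turn, each player joins every item in their set to these witnesses and posts the algorithm's state. Players 1 and 2 then announce whether they hold the output item. The protocol accepts if both do.

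It never accepts disjoint sets. In the other case, the common element has degree $pK\ge d$ and all other items have degree below $k$, so it accepts with probability at least $2/3$. Constantly many repetitions reduce the error, and Newman's argument removes the shared randomness for $O(L)$ bits. Hence $pS^++O(L)=\Omega(n/p)$. Since $S^+\ge1$,
$$S^+=\tilde\Omega(n/\alpha^2). \tag{8}$$

**Proof of Theorem 2.** (a) If $\alpha\ge2L$, the upper bound is Proposition 10. If $\alpha<2L$, it is Proposition 9, because then $p\le6L$ and $n\le4L^2n/\alpha^2$.

For the lower bound, (8) gives the first term. If $p\le L+1$, then (7) gives $\tilde\Omega(W)$. Otherwise $n^{1/(p-1)}\le2$, so $W\le4k$ and (3) suffices.

(b) We have $d/K>\beta$, and $d/K\to\beta$ as $d\to\infty$. For large $d$, therefore, $p=\lfloor\beta\rfloor+1$ and $h=\Theta_\beta(d)$. Thus $W=\Theta_\beta(dn^{1/\lfloor\beta\rfloor})$ and $\log(em/h)=\Theta_\beta(\log(m/d))$. Now apply Proposition 9 and (7). ∎

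## 7. Proof of Corollary 3

*Upper bounds.* As in [Kon21], pass to the bipartite double cover and guess the maximum degree. Take $n=N$, and pad the witnesses to $m=4N$.

If $\Delta\le\beta$, one edge suffices, and Lemma 7 with $k=1$ finds one. In parallel, for every power of two $d\in(\beta/2,N]$, run an instance with $k=\lceil2d/\beta\rceil$. Output the largest star returned. If $\Delta>\beta$, the instance with $d\in(\Delta/2,\Delta]$ satisfies its promise and has $k\ge\Delta/\beta$. Every instance has $\beta/4\le\alpha\le\beta/2$.

Without deletions, and for $\beta\ge\log N$, each instance has $W=O(k)$. It uses $\tilde O(N/\beta)$ bits and never gives a false output.

With deletions, use Proposition 8 with $\sigma=1$ and $\varepsilon_d=\varepsilon_0/(1+\log(N/d))^2$, for a small constant $\varepsilon_0$. The total error, including false outputs from all instances, is $O(\varepsilon_0)$. Instance $d$ has
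$$T\le16Nd/\beta^2,\qquad \Lambda\le\log\min\{\beta,N/\beta\}+\log(N/d)+4.$$
Summed over powers of two, the main terms give the claimed bound. The remainders sum to $O((N/\beta)\log^{13}N)=O(N^2/\beta^2)$.

*Lower bounds.* Take $m=\lfloor N/2\rfloor$, $n=\lfloor m/8\rfloor$, $d=\lfloor m/4\rfloor$ and $k=\lceil d/\beta\rceil$. Without deletions, use the single star behind (3). If $k=1$, then $N/\beta=O(1)$ and there is nothing to prove.

With deletions, use the distribution of Section 3. The final degree of each witness is at most $1$ plus a binomial variable of mean at most $k/8$. Since $k=\Omega(\log^{13}N)$, a Chernoff bound shows that all witnesses have degree below $k$ with probability $1-o(1)$. A Star Detection algorithm therefore solves our problem on this distribution with probability at least $2/3-o(1)$. Proposition 6 gives
$$\Omega(T\Lambda)=\Omega\Big(\frac{N^2}{\beta^2}\log\min\{\beta,N/\beta\}\Big).\qquad ∎$$
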